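# Localization on K-contact manifolds from Stokes' theorem and the volume of an ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Casselmann–Fisher localization formula for the equivariant basic cohomology of a K-contact manifold, allowing critical components of any dimension. The proof applies Stokes' theorem once, to a primitive that is invariant under dilations near the critical set. The boundary term is the volume of an ellipsoid, and this volume is the inverse Euler form. We also prove the accompanying Witten and Jeffrey–Kirwan formulas, without a contact normal form theorem.

## 1. Introduction

### The theorem

Let $(M,\alpha)$ be a compact connected K-contact manifold of dimension $2n+1$, oriented by $\alpha\wedge(d\alpha)^n$, with Reeb field $R$ and Reeb foliation $\mathcal F$. Let a torus $G$ act on $M$ preserving $\alpha$. The moment map is given by $\langle\mu,\xi\rangle=\alpha(\xi_M)$.

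Since $R$ is a Killing field, the closure of its flow is a torus $T$. It commutes with $G$, so $\mathbb T=G\times T$ acts on $M$ preserving $\alpha$. *Invariant* will mean $\mathbb T$-invariant.

A form $\omega$ is *basic* if $\iota_R\omega=L_R\omega=0$. A $G$-invariant basic form is automatically invariant. The equivariant basic cohomology $H_G(M,\mathcal F)$ is the cohomology of the polynomial maps $\eta$ from $\mathfrak g$ to invariant basic forms, with differential $(d_G\eta)(\xi)=(d-\iota_{\xi_M})\eta(\xi)$. Forms may be complex and of mixed degree, and integrals take the component of top degree.

**Theorem 1** ([CF, Theorem 1.1]). *Let $C_j$ be the components of $\operatorname{Crit}\mu=\{d\mu=0\}$, and let $e_G(\nu C_j,\mathcal F)$ be the equivariant basic Euler classes of their normal bundles. For every $\eta\in H_G(M,\mathcal F)$,*

$$\int_M\alpha\wedge\eta=\sum_j\int_{C_j}\frac{\alpha\wedge\eta}{e_G(\nu C_j,\mathcal F)}$$

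*as rational functions on $\mathfrak g$.*

Casselmann and Fisher also assume that the $G$-fixed points have closed Reeb orbits. We do not need this assumption. Their other two main results are stated and proved in Section 3.

### Earlier proofs

The proof in [CF] follows Atiyah and Bott [AB]. It develops relative and compactly supported equivariant basic cohomology. It proves a Borel localization theorem by a Mayer–Vietoris induction on supports of modules. It then constructs a basic Mathai–Quillen form and a Thom isomorphism, and inverts the pushforward.

Töben [T] and Goertsches–Nozawa–Töben [GNT] had used the same route for the structural algebra of a Killing foliation. Lin and Sjamaar [LS] proved the most general formula known to me, for isometric transverse actions on Riemannian foliations. It has no closed-orbit assumption. Their work rests on Molino theory and a separately established Thom isomorphism.

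The simplest earlier argument I know is that of Colombo, Dimitrov, Martelli and Zaffaroni [CDMZ, §2.2]. They use Stokes' theorem for basic forms, Witten's exponential deformation, and a leading-order expansion in adapted coordinates. They treat toric actions, possibly with boundary, whose critical components are isolated circles. No curvature appears in that case, and their calculation does not give Theorem 1 in general. Sasakian volume formulas have also been obtained by localizing on an orbifold resolution of the cone [MSY, BHL].

### What is new

The contribution is the proofs, not the formulas.

1. Theorem 1 is proved in full by a direct calculation with forms. There is no Borel localization, Thom form, splitting principle, exponential deformation or asymptotic expansion. No earlier localization theorem, classical or foliated, is used.
2. For the formulas on the contact quotient, [CF] prove an equivariant contact Darboux theorem, a coisotropic embedding theorem and a piecewise polynomiality theorem. We need none of these. The integral in question is unchanged when a basic form is added to $\alpha$, so we simply replace $\alpha$ by its local model.

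Removing a tube and applying Stokes' theorem is Bott's method [B], developed in [BC, BV, DH]. Identity (2) below appears in [GNT, CDMZ], and the auxiliary form $\lambda_0$ is essentially that of [CDMZ]. Choosing a complex structure that makes all weights positive is the usual polarization device, as in [GLS]. Combined with a basic connection, these ideas make the boundary term exactly computable.

Section 2 uses only the following standard facts about a torus acting on a closed manifold.

- There are finitely many isotropy groups.
- Invariant metrics, connections, cutoff functions and tubular neighbourhoods exist.
- Each component of the zero set of a fundamental vector field is a submanifold, and the linearization of the field is invertible on its normal bundle.

### The Euler form

We recall the definition, with the conventions of [CF]. Let $N$ be an oriented equivariant vector bundle of rank $2k$ over an invariant submanifold. Give it an invariant metric and an invariant metric connection $\nabla$, with curvature $F$.

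For $Y\in\operatorname{Lie}\mathbb T$, the vertical part of the induced vector field at $v\in N$ is $A_Yv$, where $A_Y$ is a skew endomorphism of $N$. The connection is *basic* if $A_R=0$. This can always be arranged by replacing $\nabla$ with $\nabla-\alpha\otimes A_R$. For a basic connection, the equivariant basic Euler form at $X\in\operatorname{Lie}\mathbb T$ is

$$e(X)=\operatorname{Pf}\frac{A_X-F}{2\pi},\qquad\text{where }\operatorname{Pf}\begin{pmatrix}0&-b\\ b&0\end{pmatrix}=b.$$

If $N$ is Hermitian with its complex orientation and $\nabla$ is unitary, this reads

$$e(X)=\frac{\det_{\mathbb C}H}{(2\pi)^k},\qquad H=-iA_X+iF. \tag{1}$$

A submanifold and its normal bundle are always oriented so that together they give the orientation of $M$. Reversing both orientations does not change the corresponding term in Theorem 1.

## 2. Proof of the localization formula

We work with one vector field at a time. The contact condition plays no role here.

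**Proposition 2.** *Let a torus $\mathbb T$ act on a closed connected oriented manifold $M$. Let $R$ and $X$ be fundamental vector fields, and let $\alpha$ be an invariant real $1$-form with $\alpha(R)=1$. Put*

$$D=d-\iota_X,\qquad C=\{x\in M: X_x\in\mathbb R R_x\}.$$

*Then $C$ has finitely many components $C_j$, each a closed submanifold with orientable normal bundle and invertible Euler form $e_j(X)$. For every invariant basic form $\eta$ with $D\eta=0$,*

$$\int_M\alpha\wedge\eta=\sum_j\int_{C_j}\frac{\alpha\wedge\eta}{e_j(X)}.$$

*Proof.* The operator $D$ is an odd derivation. It preserves invariant basic forms, and $D^2=0$ on invariant forms.

A basic form has no component of top degree, because $R$ vanishes nowhere. The form $D\alpha=d\alpha-\alpha(X)$ is basic. Hence, for basic $\omega$, the forms $d(\alpha\wedge\omega)$ and $-\alpha\wedge D\omega$ agree in top degree. For a compact domain $W\subseteq M$ with smooth boundary, Stokes' theorem gives

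$$\int_W\alpha\wedge D\omega=-\int_{\partial W}\alpha\wedge\omega. \tag{2}$$

**Step 1: the normal bundles.** There are finitely many isotropy algebras. None contains $R$, so each contains $X-cR$ for at most one $c\in\mathbb R$. Thus $C$ is a finite disjoint union of zero sets of fundamental fields $X-cR$, and its components are closed invariant submanifolds. If $C=M$ there is nothing to prove, so assume $C\ne M$.

Let $N$ be the normal bundle of a component $C_j$, with the metric and basic connection $\nabla$ that define $e_j$. Then $A:=A_X=A_{X-cR}$ is the linearization of $X-cR$, so it is invertible. It is invariant because $\mathbb T$ is abelian. It is parallel because the flow $e^{tA}$ of $X-cR$ preserves $\nabla$. Therefore

$$J=A(-A^2)^{-1/2}$$

is an invariant, parallel, orthogonal complex structure. We use $J$ to orient $N$ and to regard it as a Hermitian bundle, of complex rank $k\geq1$. Then $\nabla$ is unitary and $-iA=(-A^2)^{1/2}$ is positive definite. In particular, $e_j(X)$ is invertible by (1).

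**Step 2: a primitive.** Define a $1$-form on the total space of $N$ by

$$\lambda_N(w)=\langle Jv,w^{\rm vert}\rangle,\qquad w\in T_vN,$$

using the real inner product. It is invariant, $\lambda_N(R)=0$, and $\lambda_N(X)=\langle Jv,Av\rangle>0$ for $v\ne0$.

On $M$, choose an invariant metric $g$ and put

$$V=X-\alpha(X)R,\qquad \lambda_0=g(V,\cdot)-g(V,R)\,\alpha.$$

This form is also invariant, $\lambda_0(R)=0$, and $\lambda_0(X)=|V|^2>0$ off $C$.

Identify disjoint tubular neighbourhoods of the $C_j$ equivariantly with neighbourhoods of the zero sections. Patch the forms $\lambda_N$ and $\lambda_0$ by an invariant partition of unity. This gives an invariant basic $1$-form $\lambda$ that equals $\lambda_N$ near each $C_j$ and has $\lambda(X)>0$ off $C$. On $M\setminus C$ define the invariant basic form

$$\beta=-\frac{\lambda}{D\lambda}=\sum_{l\ge0}\frac{\lambda\wedge(d\lambda)^l}{\lambda(X)^{l+1}}.$$

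Since $D^2\lambda=0$, we have $D\beta=-1$. Hence $\eta=-D(\beta\wedge\eta)$ off $C$.

**Step 3: Stokes' theorem.** Let $W_r$ be the complement of the open tubes of small radius $r$ around the $C_j$. Let $S_j(r)$ be the boundary of the $j$-th tube, oriented as such. By (2), and because $\alpha\wedge\beta=-\beta\wedge\alpha$,

$$\int_{W_r}\alpha\wedge\eta=\sum_j\int_{S_j(r)}\beta\wedge\alpha\wedge\eta.$$

The dilation $v\mapsto rv$ multiplies both $\lambda_N$ and $D\lambda_N$ by $r^2$, so it preserves $\beta_N=-\lambda_N/D\lambda_N$. Use it to pull the $j$-th integral back to the unit sphere bundle $p:S_j\to C_j$. The factor $\beta_N$ is then independent of $r$, while the pullback of $\alpha\wedge\eta$ is smooth in $r$ down to $r=0$. Letting $r\to0$ gives

$$\int_M\alpha\wedge\eta=\sum_j\int_{S_j}\beta_N\wedge p^*\big((\alpha\wedge\eta)|_{C_j}\big). \tag{3}$$

Locally $S_j$ is oriented as $S^{2k-1}\times C_j$. It remains to show that the fibre integral of $\beta_N$ is $1/e_j(X)$.

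**Step 4: the ellipsoid.** Fix $x\in C_j$. Choose a local unitary frame in which $\nabla=d+a$ with $a_x=0$, so that $(da)_x=F_x$. In the resulting fibre coordinates $z\in\mathbb C^k$,

$$\lambda_N=\sigma-i\,z^*az,\qquad \sigma=\operatorname{Im}(z^*dz).$$

At points over $x$ we therefore have $\lambda_N=\sigma$, $\ d\lambda_N=d\sigma-i\,z^*Fz$ and $\lambda_N(X)=-i\,z^*Az$. With $H$ as in (1), this gives

$$\beta_N=\frac{\sigma}{z^*Hz-d\sigma}.$$

The entries of $H$ are forms on the base. So the fibre integral of $\beta_N$ is

$$\int_{S^{2k-1}}\frac{\sigma\wedge(d\sigma)^{k-1}}{(z^*Hz)^k}. \tag{4}$$

The numerator is $U(k)$-invariant, so it is a multiple of the round measure. Its total mass is $\int_{|z|\le1}(d\sigma)^k=(2\pi)^k$.

Suppose first that $H$ is a positive definite Hermitian matrix of numbers. By polar coordinates, the mean of $(z^*Hz)^{-k}$ over the unit sphere is

$$\frac{\operatorname{vol}\{z^*Hz\le1\}}{\operatorname{vol}\{z^*z\le1\}}=\frac1{\det_{\mathbb C}H}.$$

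Our $H$ is the positive definite matrix $-iA$ plus the Hermitian matrix of $2$-forms $iF$, whose entries commute and are nilpotent. Expanding both sides of the numerical identity in Taylor series at $-iA$ shows that it holds for this $H$ too.

Thus (4) equals $(2\pi)^k/\det_{\mathbb C}H=1/e_j(X)$. Substituting into (3) finishes the proof. ∎

*Proof of Theorem 1.* We have $d\langle\mu,\xi\rangle=-\iota_{\xi_M}d\alpha$ and $\ker d\alpha=\mathbb RR$. So $x\in\operatorname{Crit}\mu$ exactly when the subspace $\{\xi\in\mathfrak g:\xi_M(x)\in\mathbb RR_x\}$ is all of $\mathfrak g$. This subspace is determined by the $\mathbb T$-isotropy algebra of $x$, so only finitely many such subspaces occur.

For $\xi$ outside the proper ones, the set $C$ attached to $X=\xi_M$ is $\operatorname{Crit}\mu$. Proposition 2, applied to $\eta(\xi)$, proves the formula on this dense open set of $\xi$.

Finally, on $\nu C_j$ the endomorphisms $A_\xi$ are skew, parallel, mutually commuting and linear in $\xi$. Hence the $0$-form part of $e_j(\xi)$ is a product of linear forms in $\xi$, constant along $C_j$. Both sides of the formula are therefore rational functions, and they are equal. ∎

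## 3. The Witten and Jeffrey–Kirwan formulas

### Statement

Return to the K-contact setting. Let $s=\dim G\ge1$, and assume that $0$ is a regular value of $\mu$, with $Z=\mu^{-1}(0)$ nonempty. The identity $d\langle\mu,\xi\rangle=-\iota_{\xi_M}d\alpha$ shows that $G$ acts locally freely on $Z$. Let $n_0$ be the order of the generic stabilizer.

We identify forms on the orbifold $M_0=Z/G$ with their pullbacks to $Z$. The quotient contact form is $\alpha_0=\alpha|_Z$, and $M_0$ is oriented by $\alpha_0\wedge(d\alpha_0)^{n-s}$.

Let $\eta$ be a $d_G$-closed equivariant basic form. By definition, its image under the Kirwan map is represented by a closed Reeb-basic form $\eta_0$ on $M_0$ such that $\eta|_Z-\eta_0$ is $d_G$ of an equivariant basic form on $Z$.

Fix an inner product on $\mathfrak g$. It determines $\operatorname{vol}G$, and we take dual orthonormal coordinates $\phi_a$ on $\mathfrak g$ and $y_a$ on $\mathfrak g^*$. Choose an invariant connection form $\theta=(\theta_a)$ for $Z\to M_0$. Replacing it by $\theta-\theta(R)\alpha_0$, we may assume $\theta(R)=0$. Since $d_G\theta_a=d\theta_a-\phi_a$, the Kirwan image of $-|\phi|^2/2$ is $\Theta=-\frac12\sum_a(d\theta_a)^2$. Put

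$$\Pi(\phi)=\int_M\alpha\wedge\eta(\phi)\wedge e^{i\,d_G\alpha(\phi)},\qquad d_G\alpha(\phi)=d\alpha-\langle\mu,\phi\rangle .$$

We use the original definition of the residue [JK, Definitions 8.5 and 8.8], normalized as in [CF]. Let $h$ be a finite sum of terms, each a polynomial times an exponential $e^{i\langle y,\phi\rangle}$ divided by a product of real linear forms. Choose $\xi\in\mathfrak g$ at which none of these linear forms vanishes, a generic $\zeta\in\mathfrak g^*$, and $\chi\in C_c^\infty(\mathfrak g^*)$ with integral $1$. Write $\hat\chi(\phi)=\int\chi(y)e^{-i\langle y,\phi\rangle}dy$. Then

$$\operatorname{jkres}(h\,d\phi)=\lim_{t\to0^+}\lim_{\delta\to0^+}\frac1{(2\pi i)^s}\int_{\mathfrak g-i\xi}\hat\chi(\delta\phi)\,h(\phi)\,e^{it\langle\zeta,\phi\rangle}\,d\phi. \tag{5}$$

**Theorem 3** ([CF, Theorems 1.3 and 1.4]).

*(a) There is $c>0$ such that, as $\epsilon\to0^+$,*

$$\frac1{(2\pi i)^s\operatorname{vol}G}\int_{\mathfrak g}\Pi(\phi)e^{-\epsilon|\phi|^2/2}d\phi=\frac1{n_0}\int_{M_0}\alpha_0\wedge\eta_0\wedge e^{i\,d\alpha_0+\epsilon\Theta}+O(e^{-c/\epsilon}).$$

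*In particular, the error is $o(\epsilon^{-s/2}e^{-c/\epsilon})$.*

*(b) We have*

$$\int_{M_0}\alpha_0\wedge\eta_0\wedge e^{i\,d\alpha_0}=\frac{n_0}{\operatorname{vol}G}\operatorname{jkres}\Bigg(\sum_je^{-i\langle\mu(C_j),\phi\rangle}\int_{C_j}\frac{\alpha\wedge\eta(\phi)\wedge e^{i\,d\alpha}}{e_G(\nu C_j,\mathcal F)}\,d\phi\Bigg).$$

### Proof

As in [DH, JK, CF], we study the inverse Fourier transform of $\Pi$. Write $\eta(\phi)=\sum_I\eta_I\phi^I$, and define a compactly supported distribution $m$ on $\mathfrak g^*$ by

$$\langle m,f\rangle=\sum_I\int_M\big((i\partial)^If\big)(\mu)\;\alpha\wedge\eta_I\wedge e^{i\,d\alpha}.$$

Then $\hat m=\Pi$. In particular, $m$ is determined by $\Pi$.

**Lemma 4.** *Near $0$, the distribution $m$ equals the polynomial*

$$P(y)=\frac{i^s\operatorname{vol}G}{n_0}\int_{M_0}\alpha_0\wedge\eta_0\wedge e^{i\,d\alpha_0+i\langle y,d\theta\rangle}.$$

*Proof.* Keep the orientation of $M$ fixed. The following two changes leave $\mu$ and $\Pi$, and hence $m$, unchanged.

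* We may add $d_G\gamma$ to $\eta$, for any equivariant basic form $\gamma$. This follows from (2) with $W=M$.
* We may add to $\alpha$ any invariant real $1$-form $b$ that vanishes on $R$ and on all $\xi_M$. Indeed, put $\alpha_t=\alpha+tb$ and $\omega_t=b\wedge\eta\wedge e^{i\,d_G\alpha_t}$. Then
$$\frac d{dt}\int_M\alpha_t\wedge\eta\wedge e^{i\,d_G\alpha_t}=\int_M\omega_t+i\int_M\alpha_t\wedge d_G\omega_t .$$
The first term vanishes because $\omega_t$ is basic. The second vanishes by (2), which does not require $\alpha_t$ to be a contact form.

The map $\mu$ is an invariant proper submersion over a small ball $B$ around $0$. Lifting radial paths horizontally for an invariant metric identifies $\mu^{-1}(B)$ equivariantly with $Z\times B$, with $\mu=y$. We regard forms on $Z$ as forms on this product.

The homotopy operator of the radial contraction of $B$ commutes with $\mathbb T$ and anticommutes with $\iota_R$ and all $\iota_{\xi_M}$. Together with the definition of $\eta_0$, this gives $\eta_0-\eta=d_G\gamma$ on $Z\times B$, with $\gamma$ equivariant basic. Next put

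$$\alpha'=\alpha_0+\langle y,\theta\rangle,\qquad b=\alpha'-\alpha .$$

The form $b$ is invariant and vanishes on $R$ and on all $\xi_M$.

Multiply $\gamma$ and $b$ by a cutoff function of $y$ that equals $1$ near $0$, and make the two changes above. For $f$ supported near $0$ we obtain

$$\langle m,f\rangle=\int_{Z\times B}f(y)\,\alpha'\wedge\eta_0\wedge e^{i\,d\alpha'},\qquad d\alpha'=d\alpha_0+\langle y,d\theta\rangle+\sum_ady_a\wedge\theta_a .$$

A term of top degree contains every $dy_a$. It therefore contains $\Upsilon=\prod_a(dy_a\wedge\theta_a)$, which annihilates $\langle y,\theta\rangle$. Hence

$$\langle m,f\rangle=i^s\int_{Z\times B}f(y)\,\alpha_0\wedge\eta_0\wedge e^{i\,d\alpha_0+i\langle y,d\theta\rangle}\wedge\Upsilon . \tag{6}$$

To determine the orientation, expand $\alpha\wedge(d\alpha)^n$ at a point of $Z$, using $\alpha=\alpha'-b$. Take a coframe consisting of the $\theta_a$, the $dy_a$, and covectors on $Z$ that annihilate the $G$-orbit. The forms $b$ and $db$ contain no $\theta_a$, since all $\iota_{\xi_M}$ annihilate them. So every term of top degree again contains $\Upsilon$. Moreover $\Upsilon$ annihilates $b$ and $db$ at this point, since they pull back to zero on $Z$. Thus, along $Z$,

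$$\alpha\wedge(d\alpha)^n=\frac{n!}{(n-s)!}\,\alpha_0\wedge(d\alpha_0)^{n-s}\wedge\Upsilon .$$

It follows that integrating (6) over the $G$-orbits introduces no sign. A generic orbit has volume $\operatorname{vol}G/n_0$, so $\langle m,f\rangle=\int fP\,dy$. ∎

*Proof of Theorem 3(a).* Let $g_\epsilon(y)=(2\pi\epsilon)^{-s/2}e^{-|y|^2/2\epsilon}$. Since $\Pi=\hat m$, the left side of (a) equals $\langle m,g_\epsilon\rangle/(i^s\operatorname{vol}G)$.

The tempered distribution $m-P$ vanishes near $0$. Outside a fixed ball around $0$, every Schwartz seminorm of $g_\epsilon$ is $O(e^{-c/\epsilon})$ for some $c>0$. So we may replace $m$ by $P$, with that error. The result follows from

$$\int e^{i\langle y,d\theta\rangle}g_\epsilon(y)\,dy=e^{\epsilon\Theta}.\qquad∎$$

*Proof of Theorem 3(b).* Apply Proposition 2 to $\eta(\phi)\wedge e^{i\,d_G\alpha(\phi)}$ for generic $\phi\in\mathfrak g$. It shows that the sum inside the residue equals $\Pi(\phi)$. The two are then equal as meromorphic functions on $\mathfrak g\otimes\mathbb C$.

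Put $\chi_\delta(y)=\delta^{-s}\chi(y/\delta)$. The function $\hat\chi(\delta\phi)\Pi(\phi)$ is the Fourier transform of $\chi_\delta*m\in C_c^\infty(\mathfrak g^*)$, so Fourier inversion holds on the shifted contour $\mathfrak g-i\xi$. The expression under the limits in (5) is therefore $i^{-s}(\chi_\delta*m)(t\zeta)$. By Lemma 4, its limit is

$$i^{-s}P(0)=\frac{\operatorname{vol}G}{n_0}\int_{M_0}\alpha_0\wedge\eta_0\wedge e^{i\,d\alpha_0}.\qquad∎$$
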